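\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand\bp{{\mathbb P}}
\newcommand\br{{\mathbb R}}
\newcommand\bc{{\mathbb C}}
\newcommand\bd{{\mathbb D}}
\newcommand\bb{{\mathbb B}}
\newcommand\cC{{\mathcal C}}
\newcommand\cY{{\mathcal Y}}
\newcommand\ii{\sqrt{-1}}
\newcommand\ve{\varepsilon}
\newcommand\vt{\vartheta}
\DeclareMathOperator\ord{ord}
\DeclareMathOperator\mult{mult}
\DeclareMathOperator\im{Im}
\DeclareMathOperator\re{Re}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lema}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{obs}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ntc}[thm]{Notation}
\newtheorem{paso}{Step}
\numberwithin{equation}{section}

\title{Generic braid monodromy of arbitrary Kummer transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

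\begin{document}

\begin{abstract}
Artal, Cogolludo and Ortigas compute the braid monodromy of a Kummer transform of a plane
curve by lifting a non-generic braid monodromy and then making it generic. Their second step
covers a short list of local situations. We remove all hypotheses. For every reduced plane
curve and every projection point, on the curve or not, we give an explicit substitution rule
that turns the extended braid monodromy into a generic one. The rule is governed by Newton
polygons. It yields the generic braid monodromy of every Kummer transform of every reduced
curve, whatever its singularities and its position with respect to the axes.
\end{abstract}

\maketitle

\section*{Introduction}

The Kummer cover $\pi_n:\bp^2\to\bp^2$ raises the three homogeneous coordinates to the $n$-th
power. The preimage $\cC_n$ of a simple curve $\cC$ can be very singular, and one would like
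to read its topology from that of $\cC$. The invariant to aim for is the generic braid
monodromy~\cite{Mo}, which determines the embedded topology of a curve~\cite{KT,Ca};
see~\cite{Ar} for a recent survey.

Artal, Cogolludo and Ortigas~\cite{ACO} proposed a method in two steps. First, the braid
monodromy of $\cC\cup\{Y=0\}$ with respect to the vertex $P_y=[0:1:0]\notin\cC$ is lifted to
$\cC_n$. Then the lift is turned into a generic braid monodromy. They carry out this
\emph{generification} for several ramification points on one line, for flexes, for the tangent
line to an ordinary cusp or to a branch of a node, and for line arrangements
\cite[Propositions~4.3--4.6 and~4.9]{ACO}. Kummer transforms soon leave this list. A simple
tangency of $\cC$ with $Y=0$ produces the singularity $y^n=x^2$, which is not covered for
$n\geq4$, and a curve through the three vertices admits no projection of the required kind.
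We know of no general rule in later work. Certified numerical methods exist~\cite{MR}, but
they treat one equation at a time.

In this work generification is solved in general. Theorem~\ref{thm-gen} applies to any
reduced curve and any projection point. It allows arbitrary singularities tangent to the
pencil, vertical components, vertical asymptotes, and an arbitrary singularity at the
projection point. Each braid is written as a conjugate of a normal form, called a
\emph{Newton form}, and is replaced by a list of explicit words. The conjugating braid is far
from unique, and we prove that \emph{every} choice gives a correct answer. Hence the rule
needs only the braids and no equation of the curve. Theorem~\ref{thm-kummer} then gives the
generic braid monodromy of $\cC_n$ for all $\cC$ and all $n$.

Several ingredients come from earlier work. The lifting step and the extended braid monodromy
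are those of~\cite{ACO}. Newton forms are a version of the classical cabling description of
algebraic links~\cite{EN}. Treating a bundle of close strands as one strand is the idea of
regeneration~\cite{MT}. Our computation for a binomial curve is a variant of the braid
monodromy of trinomials~\cite{Li,EL}. The independence of choices rests on the description of
centralizers in braid groups~\cite{BDM,GW}.

The paper is organized as follows. In \S\ref{sec-settings} we fix conventions, and in
\S\ref{sec-forms} we state the rule. In \S\ref{sec-puiseux} conjugations of local braids are
realized by motions of Puiseux roots. The rule is proved in \S\ref{sec-def} and applied to
Kummer covers in \S\ref{sec-kummer}. Examples are given in \S\ref{sec-ex}.

\section{Settings: Braid monodromy from any point}\label{sec-settings}

\subsection{Construction.}
\mbox{}

Let $\Sigma_k$ be the space of $k$-point subsets of $\bc$ and let
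$\bb_k=\pi_1(\Sigma_k;\{1,\dots,k\})$. The generator $\sigma_i$ exchanges $i$ and $i+1$
counterclockwise, braids are composed from left to right, and $\Delta_k^2$ is the full twist.

\begin{ntc}
We write $b*a=bab^{-1}$ and $a^b=b^{-1}ab$; lists are conjugated term by term.
For $i\leq j$ put
\begin{alignat*}{2}
D(i,j)&=\sigma_i\sigma_{i+1}\cdots\sigma_{j-1},&\qquad D(j,i)&=D(i,j)^{-1},\\
U(j,i)&=\sigma_{j-1}\cdots\sigma_{i+1}\sigma_i,& U(i,j)&=U(j,i)^{-1}.
\end{alignat*}
Thus, for all $i,j$, the braid $U(i,j)$ carries the $i$-th point to position $j$ through the
upper half-plane, and $D(i,j)$ does so through the lower one. As in~\cite{ACO}, the
\emph{product} of a list $(\tau_1,\dots,\tau_r)$ is $\tau_r\cdots\tau_1$, and a
\emph{Hurwitz move} replaces $(\tau_i,\tau_{i+1})$ by $(\tau_{i+1},\tau_{i+1}*\tau_i)$, or
conversely.
\end{ntc}

Let $\cC\subset\bp^2$ be a reduced curve of degree $d$, let $P_y=[0:1:0]$ and
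$L_\infty=\{Z=0\}$, and put $k=d-\mult_{P_y}\cC$. A line through $P_y$ is \emph{special} unless
it meets $\cC\setminus\{P_y\}$ in exactly $k$ points. Let $x=t_1,\dots,x=t_r$ be affine lines
that include all special lines other than $L_\infty$. The $y$-coordinates of the points of
$\cC$ define a map $\bc\setminus\{t_1,\dots,t_r\}\to\Sigma_k$. Choose a geometric basis, that
is, meridians of the $t_j$ along disjoint paths whose product is a large counterclockwise
circle. Its image $(\tau_1,\dots,\tau_r)\in\bb_k^r$ is a \emph{braid monodromy} of $\cC$.

It is \emph{generic} if $P_y\notin\cC$, $L_\infty$ is not special, and each special line has
only one non-transversal point, which is a simple tangency or a singular point whose tangent
cone does not contain the line. Up to Hurwitz moves, simultaneous conjugation and deletion of
trivial entries, the generic braid monodromy depends only on $\cC$.

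\begin{dfn}\label{dfn-marked}
Let $\cC_0$ be a non-empty union of components of $\cC$ with $P_y\notin\cC_0$. A \emph{marked
braid monodromy} is a braid monodromy together with the set of strands of $\cC_0$, called
\emph{marked}, and the numbers $\nu_j$, where $\nu_j=1$ if $x=t_j$ is a component of $\cC$ and
$\nu_j=0$ otherwise.
\end{dfn}

If $P_y\notin\cC$, one takes $\cC_0=\cC$ and the marking carries no information. In general
one adds the line $L_Y=\{Y=0\}$ to the curve and takes $\cC_0=L_Y$. This gives the
\emph{extended} braid monodromy of~\cite{ACO}. A generic braid monodromy of $\cC\cup L_Y$
gives one of $\cC$ by forgetting the added strand, so nothing is lost.

\begin{obs}\label{obs-infty}
In the chart $(1/x,y/x)$ the fibers are rescaled by $1/x$. Hence the braid around $L_\infty$ is
$\Delta_k^2(\tau_r\cdots\tau_1)^{-1}$. Appending it to the list gives a braid monodromy for a
non-special line at infinity, as in~\cite[Proposition~4.1]{ACO}.
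\end{obs}

\subsection{Split factorizations.}
\mbox{}

A \emph{multisection} over a closed disk is a continuous map to a symmetric power of $\bc$
whose values have no repeated points, except over finitely many interior points. The repeated
points, seen in the product of the disk and $\bc$, are its \emph{multiple points}. The braid
around an exceptional fiber is a product of commuting braids, one for each multiple point on
it. Listing these separately gives the \emph{split factorization}.

Suppose that $P_y\notin\cC$, that $L_\infty$ is not special, and that $P_y$ lies on no
inflectional tangent and on no tangent cone of a singular point. Then the split factorization
of $\cC$ is a generic braid monodromy~\cite[Proposition~4.3]{ACO}.

\begin{lema}\label{lema-cont}
Consider a continuous family of multisections, indexed by $u\in[0,1]$, whose multiple points
are fixed in number, move continuously and remain distinct. Identify the base fibers along the
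family. Then the split factorization is constant up to Hurwitz moves.
\end{lema}

\begin{proof}
The claim is local in $u$. Surround the multiple points for $u=u_0$ by small disjoint bidisks
$\bd'\times\bd''$, with the same $\bd'$ for points on the same fiber, such that the multisection
misses $\bd'\times\partial\bd''$. For $u$ near $u_0$ each bidisk contains exactly one multiple
point. Its braid is therefore the braid traced in $\bd''$ over $\partial\bd'$, which does not
change. The braids of different bidisks over one $\bd'$ have disjoint supports, so their order
and the choice of paths in $\bd'$ do not matter.
\end{proof}

\section{Newton forms and their factorizations}\label{sec-forms}

\subsection{Rings.}
\mbox{}

A braid is \emph{algebraic} if it is conjugate to the braid traced, along a small circle about
$s=0$, by the roots of a squarefree monic polynomial with coefficients in $\bc\{s\}$.

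A \emph{ring} is a triple $(p,q,\gamma)$, where $p\geq1$ and $q<p$ are integers, $q\neq0$, and
$\gamma$ is an algebraic braid on $g=\gcd(p,q)$ strands. Its \emph{slope} is $e=q/p$. It is
\emph{tangent} if $q>0$ and \emph{asymptotic} if $q<0$.

To \emph{add} a ring to a braid $\beta$, we put $p$ more strands beside those of $\beta$. A
tangent ring has $p-q$ strands on the left and $q$ on the right. An asymptotic ring has all $p$
on the left. Let $a,\dots,b$ be the positions of the left strands, $b+1,\dots,a'-1$ those of
$\beta$, and $a',\dots,b'$ those of the right strands, with $b'=a'-1$ if there are none.
Positions always refer to the numbering after all additions have been made. The braid
\begin{equation}\label{eq-lambda}
\lambda=D(b,a'-1)\,U(b',a)
\end{equation}
rotates the $p$ strands one step counterclockwise around those of $\beta$. The result of adding
the ring is $\lambda^q\gamma\beta$, where $\gamma$ is placed on the last $g$ strands of the ring.

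\begin{dfn}
A \emph{point form} is a braid with at least one strand obtained from a \emph{core}
$\Delta_\mu^2\gamma_0$, where $\mu\geq0$ and $\gamma_0\in\bb_\mu$ is algebraic, by adding
tangent rings of strictly decreasing slopes. A \emph{Newton form} is obtained by placing point
forms $\beta_l,\dots,\beta_1$ side by side, from left to right, and then adding asymptotic
rings of strictly decreasing slopes. In both cases there may be no rings. The strands of the
point forms are called \emph{finite}.
\end{dfn}

Geometrically, the point forms are the affine points of the curve on a special line. The core
is made of the branches transversal to the line, and the rings are edges of Newton polygons.

\subsection{The lists.}\label{sec-lists}
\mbox{}

Let $\beta\in\bb_k$ be a Newton form and $\nu\in\{0,1\}$. To the right of the $k$ strands we put
\emph{new} strands. First come $\nu$ of them. Then each asymptotic ring, in the order of
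addition, receives $|q|$ of them, in positions denoted by $a'',\dots,b''$. Let $m$ be the total
number of new strands. To each ring we attach a list $H$ of $p-q$ half-twists in $\bb_{k+m}$.

Let $\beta_i$ occupy the positions $v_{i+1}+1,\dots,v_i$, and put $N=v_i+\nu$. For a tangent
ring of $\beta_i$ define
\begin{equation}\label{eq-tan}
h=\bigl(U(a,N)\,D(N,a')\bigr)*\sigma_{a'-1},\qquad
H=(\lambda^{-j}*h)_{0\leq j<p-q}.
\end{equation}
Let $F_i$ be the list formed by a braid $\chi_i$ followed by the lists $H$ of the rings of
$\beta_i$, in the order of addition. Here $\chi_i$ is determined by requiring the product of
$F_i$ to be
\begin{equation}\label{eq-prod}
\beta_i\,\bigl(U(N,v_{i+1}+1)\,D(v_{i+1}+1,N)\bigr)^\nu .
\end{equation}

For an asymptotic ring let $\gamma''$ be $\gamma$ placed in the positions
$a'',\dots,a''+g-1$, put $f=p-q-g$, and define
\begin{equation}\label{eq-asy}
\begin{gathered}
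h=\bigl(U(a,k)\,D(a'',k+1)\bigr)*\sigma_k,\qquad
\Lambda=\bigl(\lambda\,U(b'',k+1)\,D(k+1,a'')\bigr)^{-1},\\
H=\Bigl((\Lambda^j*h)_{0\leq j<f},\
\bigl((\Lambda^f(\gamma'')^{-1}\Lambda^j)*h\bigr)_{0\leq j<g}\Bigr).
\end{gathered}
\end{equation}

Finally, put $U_i=U(k+1,v_i+1)^\nu$. The list $F(\beta,\nu)$ consists of
$U_1*F_1,\dots,U_l*F_l$, followed by the lists $H$ of the asymptotic rings in the order of
addition.

\subsection{The rule.}
\mbox{}

An expression $\tau=\eta*\beta$ is \emph{admissible} if $\beta$ is a Newton form and
$\eta\in\bb_k$ carries the marked strands to finite strands of $\beta$.

\begin{thm}\label{thm-gen}
Let $(\tau_1,\dots,\tau_r)$ be a marked braid monodromy of a reduced curve $\cC$ of degree $d$,
with respect to any projection point and a non-special line at infinity.
\begin{enumerate}
\item Each $\tau_j$ has an admissible expression $\eta_j*\beta_j$, and one can be found
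algorithmically from $\tau_j$ and the marking.
\item Take any admissible expressions. Let $m_j$ be the number of new strands of
$F(\beta_j,\nu_j)$, and put
\[
d_j=k+m_1+\dots+m_{j-1},\qquad
\Theta_j=D(d_j+1,k+1)\cdots D(d_j+m_j,k+m_j).
\]
Then $d=k+m_1+\dots+m_r$, and
\[
\bigl((\Theta_1\eta_1)*F(\beta_1,\nu_1),\ \dots,\ (\Theta_r\eta_r)*F(\beta_r,\nu_r),\
\chi_\infty\bigr)
\]
is a generic braid monodromy of $\cC$, where $\chi_\infty$ is the braid that makes the product
equal to $\Delta_d^2$.
\end{enumerate}
\end{thm}

The condition on the line at infinity is no restriction, by Remark~\ref{obs-infty}. The
non-trivial braids among the $\chi_i$ belong to the affine singular points, and $\chi_\infty$
belongs to the projection point. Note that the half-twists~\eqref{eq-tan} depend only on the
Newton polygon.

\section{The motion of Puiseux roots}\label{sec-puiseux}

A \emph{Puiseux system} is the set $\cY=\{y_1,\dots,y_k\}$ of roots of a squarefree monic
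polynomial with coefficients in $\bc\{x\}[x^{-1}]$. For small $\rho>0$ it traces along
$|x|=\rho$ a loop $\tau(\cY)$ in $\Sigma_k$, based at $\cY(\rho)$. Different small values of
$\rho$ are identified along the real axis.

An \emph{equisingular path} is a family $\cY_u$, $u\in[0,1]$, of Puiseux systems with the
following properties. For some $M$, the functions $x^My_i$ are holomorphic in $x^{1/M}$ on a
fixed disk and vary continuously with $u$. Moreover, all the orders $\ord(y_i-y_j)$ are
constant. The \emph{trace} of the path is the homotopy class $\eta$ of $u\mapsto\cY_u(\rho)$.
It satisfies $\tau(\cY_0)=\eta*\tau(\cY_1)$. Spaces of such deformations are studied, in
another context, in~\cite{BDR}.

\subsection{From Puiseux systems to Newton forms.}\label{sec-exist}
\mbox{}

Given a Newton form $\beta$, we construct a Puiseux system $\cY_\beta$. Choose real numbers
$c_l<\dots<c_1$. The core of $\beta_i$ contributes the roots $c_i+xz(x)$, where $z$ runs over a
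system of bounded roots with braid conjugate to $\gamma_0$. A ring $(p,q,\gamma)$ contributes
the $p$ roots given by
\begin{equation}\label{eq-ring}
y=c+x^e\exp\xi,\qquad x=s^{p/g},\qquad \xi=\ii\varphi+\kappa z(s).
\end{equation}
Here $c=c_i$ for a ring of $\beta_i$ and $c=0$ for an asymptotic ring, $\varphi\in\br$,
$\kappa>0$ is small, and $z$ runs over a system of $g$ bounded roots with braid conjugate to
$\gamma$. The roots of a ring form $p/g$ thin \emph{tubes}, equally spaced on a circle about
$c$, which turn through $2\pi e$ when $x$ turns once. So $\tau(\cY_\beta)$ is conjugate to
$\beta$. A precise identification is given in \S\ref{sec-model}.

\begin{proof}[Proof of Theorem~\ref{thm-gen}(1)]
Let $\cY$ be the system of roots at $x=t_j$, with $t_j$ moved to $0$. Group the bounded roots by
their limits $c$, and put $c=0$ for the unbounded ones. The roots with $\ord(y-c)\geq1$ give the
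cores.

Fix $c$ and an order $e<1$, with denominator $p'$, and put $x=s^{p'}$. The limits of
$(y-c)/x^e$, for the roots with these $c$ and $e$, are non-zero and are permuted freely by the
$p'$-th roots of unity. Take the quotients whose limit has argument in $[0,2\pi/p')$. Their
logarithms $\xi$ form a system of bounded roots in $s$, and $y=c+x^e\exp\xi$ parametrizes all
the roots considered. Scaling the $\xi$ by a real factor decreasing from $1$ to $\kappa$ is an
equisingular path. So is moving the limits $c$ to the real axis. We arrive at some $\cY_\beta$.
The marked roots are bounded, because $P_y\notin\cC_0$, so we obtain an admissible expression.

In particular, the algebraic braids are the conjugates of the Newton forms without asymptotic
rings. In such a form with at least two strands, each $\gamma$ or $\gamma_0$ has fewer strands,
or the same number of strands and a smaller exponent sum. Exponent sums of algebraic braids are
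non-negative. Hence all Newton forms are generated recursively from the one-strand braid, and
the pairs $(\eta,\beta)$ can be enumerated. The word problem in $\bb_k$ is solvable, so this
search finds an admissible expression.
\end{proof}

In practice $\beta$ is known from the singularities, and $\eta$ is given by a conjugacy
algorithm~\cite{Ga}.

\subsection{From conjugations to equisingular paths.}
\mbox{}

We need an auxiliary lemma, whose proof follows the decomposition of centralizers
in~\cite{GW}. It uses two published facts.
\begin{enumerate}
\item[(a)] A product of non-zero powers of Dehn twists along disjoint, non-trivial, pairwise
non-isotopic curves determines the curves and the exponents~\cite[\S3.3]{FM}.
\item[(b)] Let $e$ be rational, and let $A\in\Sigma_j$ be invariant under multiplication by
$\zeta=\exp(2\pi\ii e)$. Every braid that commutes with the rotation of $A$ through $2\pi e$ is
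represented by a loop of $\zeta$-invariant configurations (\cite{BDM}; see \cite[\S3]{GW}).
\end{enumerate}
The $\zeta$-invariant configurations of $j$ points form a connected space. Hence (b) also holds
for paths between two of them that conjugate one rotation to the other.

\begin{lema}\label{lema-path}
Let $\eta$ be a path in $\Sigma_k$ from $\cY(\rho)$ to $\cY'(\rho)$ with
$\tau(\cY)=\eta*\tau(\cY')$. Then $\eta$ is the trace of an equisingular path from $\cY$ to
$\cY'$.
\end{lema}

\begin{proof}
Adding the same Laurent series to all roots does not change their differences. So we may assume
that $\cY$ and $\cY'$ have barycenter $0$. For the same reason, the barycenter can be made to
move linearly along any equisingular path without changing the trace.

We use induction on $k$, the case $k=1$ being clear. Let $e=\min\ord(y_i-y_j)$ and write
$y_i=\alpha_ix^e+\cdots$. The set $A$ of the $\alpha_i$ is $\zeta$-invariant and has at least
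two points. The roots with a given coefficient $\alpha\in A$ form a \emph{cluster}.

For suitable $M$, the braid $\tau(\cY)^M$ is the product of $\Delta_k^{2Me}$ and of positive
powers of Dehn twists. The twists are along the circles that surround the clusters, their
subclusters and so on, as long as they have two or more roots. By (a), $\cY'$ has the same $e$,
and $\eta$ carries the disks around the clusters of $\cY$ to those of $\cY'$. Collapsing these
disks gives a path from $A$ to $A'$ that conjugates the two rotations. By (b), it is represented
by a path of $\zeta$-invariant configurations. Move the coefficients $\alpha_i$ along it and
keep the higher terms. This is an equisingular path. It reduces us to the case where $A=A'$ and
$\eta$ is a product of paths $\eta_\alpha$ inside the disks.

Let $\alpha\in A$ have a $\zeta$-orbit of length $\ell$. The tails $y_i-\alpha x^e$ of its
cluster form a Puiseux system in $x^{1/\ell}$ with fewer than $k$ roots. Its braid is the part
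of $\tau(\cY)^\ell$ inside the disk, and $\eta_\alpha$ conjugates it to the corresponding braid
for $\cY'$. By induction $\eta_\alpha$ is the trace of an equisingular path of tails. If their
barycenter moves linearly, all the tails keep order greater than $e$. Extend this path to the
clusters of the orbit by analytic continuation in $x$, and do the same for each orbit.

The trace of the resulting equisingular path agrees with $\eta$ on one disk of each orbit. The
relation $\tau(\cY)\eta=\eta\tau(\cY')$, which both satisfy, determines $\eta_{\zeta\alpha}$
from $\eta_\alpha$. So they agree on all disks.
\end{proof}

\begin{obs}\label{obs-slopes}
Suppose that $\eta$ carries a non-empty, monodromy-invariant set of bounded roots to bounded
roots. Translate the path so that the barycenter of this set moves linearly. Then these roots
stay bounded, and the division into points, cores and rings, together with the slopes, is
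constant along the path. Indeed, a root has order $e<0$ exactly when its difference with a
bounded root does. Two bounded roots have the same limit exactly when their difference has
positive order. Finally, $y-y(0)$ has order $e\in(0,1)$ exactly when the difference between $y$
and its continuation once around $x=0$ does.
\end{obs}

\section{Deformation of the projection}\label{sec-def}

We replace the projection $x$ by $t=x+\ve y$, with $\ve>0$ small.

\subsection{The local statement.}
\mbox{}

Let $\cY$ be a Puiseux system and $\nu\in\{0,1\}$. Let $S\subset\bc^2$ be the closure of the
graph of $\cY$ over $0<|x|\leq2\rho$, together with the line $V=\{x=0\}$ if $\nu=1$. For small
$\ve$ we have $|t|>\rho$ on $\partial S$, and $|t|\to\infty$ on the unbounded ends. So $S$
defines a multisection over $|t|\leq\rho$. Over $|t|=\rho$ it has $k$ \emph{old} strands close
to $\cY(t)$. On the remaining, \emph{new}, strands $x$ is close to $0$. Over $t=\rho$ they lie
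in a disk about $y=\rho/\ve$, to the right of the old ones.

\begin{prop}\label{prop-local}
Mark a non-empty invariant set of bounded roots, and identify $\cY(\rho)$ with $\{1,\dots,k\}$
by any path. Let $\tau(\cY)=\eta*\beta$ be any admissible expression. Then the split
factorization of $S$ is $\eta*F(\beta,\nu)$, up to Hurwitz moves and conjugation by a braid on
the new strands.
\end{prop}

The proof deforms $S$ to a model through surfaces that need not be holomorphic.

\begin{lema}\label{lema-deform}
Let $S_u$ be a continuous family of surfaces, each a union of cores, rings and possibly $V$,
whose sheets are disjoint for $x\neq0$. Assume that the points $c_i$ and the cores vary as in an
equisingular path. Assume that each ring is given by $y=c+x^e\exp\xi$, where the determinations
of $\xi$ are bounded smooth functions of $\log x$ that vary continuously with $u$ in the $C^2$
norm. Let $0<\alpha<\pi/2$, and suppose that $\xi$ is holomorphic wherever
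$|\arg(-e(y-c)/x)|<\alpha$.

If the first and second derivatives of $\xi$ are small enough in terms of $\alpha$ and $e$,
then for small $\ve$ the split factorization of $S_u$ is constant up to Hurwitz moves.
\end{lema}

\begin{proof}
On a ring, differentiation with respect to $\log x$ gives
\[
\partial t=x+\ve(e+\partial\xi)(y-c),\qquad \bar\partial t=\ve(y-c)\,\bar\partial\xi .
\]
Outside the region where $\xi$ is assumed holomorphic,
$|x+\ve e(y-c)|\geq\ve|e||y-c|\sin\alpha$. Hence $|\partial t|>|\bar\partial t|$ there, and $t$
is an orientation-preserving local diffeomorphism. Inside that region the critical points are
the solutions of
\[
(1-e)\log x-\xi-\log(e+\partial\xi)\equiv\log(-\ve)\pmod{2\pi\ii}.
\]
The left side has non-zero derivative, so they are non-degenerate. They satisfy
$|x|\asymp\ve^{1/(1-e)}$ and $|\arg(-e(y-c)/x)|\leq\alpha/2$, so they stay in a compact part of
the region. Thus they move continuously and do not merge.

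On a core $dy/dx$ is bounded, so $t$ has no critical points with $x\neq0$. It follows that $t$
is a proper branched covering over $|t|\leq\rho$. Its multiple points are the above critical
points and those $(0,c_i)$ at which the local degree $\mu+\nu+\sum q$ exceeds $1$.
Lemma~\ref{lema-cont} applies.
\end{proof}

The lemma applies to the paths of Remark~\ref{obs-slopes}: along them $\xi$ is holomorphic, and
its derivatives with respect to $\log x$ tend uniformly to $0$ with $x$. The base fibers are
identified by the trace on the old strands, and by some braid on the new ones. By
Lemma~\ref{lema-path}, it is therefore enough to prove Proposition~\ref{prop-local} for
$\cY_\beta$ and $\eta=1$, using \emph{one} identification for which $\tau(\cY_\beta)=\beta$ and
the finite strands are the bounded roots.

\subsection{Binomial curves.}\label{sec-binomial}
\mbox{}

Fix a ring. While working with it we write $y$ and $t$ for $y-c$ and $t-\ve c$. On the fiber
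over $t\neq0$ we use the coordinate $w=\ve y/t$, so that $x=t(1-w)$ and $V$ is the point $w=1$.
This does not change the braids of loops with winding number zero about $t=0$. The equation of
the ring becomes
\begin{equation}\label{eq-flat}
\Xi(w):=\log w-e\log(1-w)\equiv\log\ve-(1-e)\log t+\xi\pmod{2\pi\ii\,g/p}.
\end{equation}
Put $\ve_e=\ve^{1/(1-e)}$. Taking real parts, we get
\begin{equation}\label{eq-scale}
|w|\asymp(\ve_e/|t|)^{1-e}\,|1-w|^e .
\end{equation}
For $|t|\gg\ve_e$ the ring therefore has $p$ strands near $w=0$ and, if $e<0$, another $|q|$
near $w=1$. For $|t|\ll\ve_e$ its strands are near $w=\infty$ or, if $e>0$, near $w=1$.

The only critical point of $\Xi$ is $w_*=1/(1-e)$, and it is simple. Let $\Gamma$ be the union
of the two arcs from $w_*$ on which $\im\Xi$ is constant and $\re\Xi$ decreases.
\begin{itemize}
\item If $e<0$, then $\Gamma$ is the interval $(0,1)$.
\item If $e>0$, then $w_*>1$. The upper half of $\Gamma$ is the curve
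$\arg w-e\arg(1-w)=\pi e$ in the upper half-plane, which reaches $0$ with argument $\pi e$. The
lower half is its mirror image. So $\Gamma\cup\{0\}$ is a simple loop around $w=1$.
\end{itemize}

Suppose now that $\xi$ is a single constant, so that the ring is replaced by a binomial curve.
By~\eqref{eq-flat} there are $(p-q)/g$ critical values, equally spaced on a circle of radius
$\asymp\ve_e$. When $t$ moves radially outwards from one of them, two strands leave $w_*$ along
the two halves of $\Gamma$. They sweep an arc of the curve, which we call a \emph{thimble}. The
thimbles consist exactly of the points with $w\in\Gamma$. When $t$ turns counterclockwise on a
circle with $|t|\gg\ve_e$, the strands turn clockwise on a small oval about $0$ and, if $e<0$,
on another about $1$.

Regard $\vt=\arg x$ as a coordinate modulo $2\pi p/g$ on the ring. Since $\ve y/x=w/(1-w)$, we
have, for any $\xi$,
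\begin{equation}\label{eq-theta}
(1-e)\vt\equiv\im\xi-\arg\frac{w}{1-w}\pmod{2\pi}.
\end{equation}
So consecutive thimbles differ by a shift of $2\pi/(1-e)$ in $\vt$. Also
$\vt\equiv\arg t+\arg(1-w)$. If $e<0$, then $\vt$ is constant on a thimble and congruent to
$\arg t$ modulo $2\pi$. If $e>0$, it fills an open interval of length $2\pi<2\pi/(1-e)$, whose
ends are congruent to $\arg t$; the upper end corresponds to the upper half of $\Gamma$. In both
cases there are gaps in $\vt$ between the thimbles.

\subsection{Proof of Proposition~\ref{prop-local}.}\label{sec-model}
\mbox{}

The constants below are chosen in this order: $\delta$ small, then $\rho$ and $\kappa$ small,
then $R$ large, and then $\ve$ small.

\begin{paso}[The model]\label{paso-model}
For each ring, choose $\varphi$ in~\eqref{eq-ring} so that the binomial curve $\xi=\ii\varphi$
has a critical value of argument $-3\delta$. Let $\vt_0$ be the upper end of the range of $\vt$
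on the corresponding thimble, so that $\vt_0\equiv-3\delta\pmod{2\pi}$. The interval
$J=[\vt_0+\delta,\vt_0+2\delta]$ lies in a gap between thimbles.

Let $\psi:\br\to\br$ be the lift of a smooth self-map of degree one of the $\vt$-circle that is
constant outside $J$. Regard $z$ as a $\Sigma_g$-valued function of $\log x$, and precompose it
with
\[
\log x\longmapsto(1-u)\log x+u\bigl(\log\rho+\ii\,\psi(\vt)\bigr),\qquad 0\leq u\leq1.
\]
For $u=1$ we obtain a loop in $\Sigma_g$, parametrized by $\vt$ and constant outside $J$. Deform
it, through such loops, to a loop $z^*$ that equals $\ii\{1,\dots,g\}$ outside $J$ and such that
$-\ii z^*$ represents $\gamma$.

Throughout the deformation $\xi$ is holomorphic for $\vt\notin J$, and its derivatives are
$O(\kappa)$. For $\vt\in J$ the argument of $-ey/x$ stays away from $0$, since it vanishes on
the binomial curve only in the directions of the critical points. So Lemma~\ref{lema-deform}
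applies, and we may replace $S$ by the model in which
$\xi=\ii\varphi+\kappa z^*(\vt)$. Outside $J$, a ring of the model consists of $g$ binomial
curves.
\end{paso}

\begin{paso}[The base fiber]\label{paso-base}
Over $x=\rho$ the strands of a ring lie on a circle. If $e>0$, its right strands are the $q$
strands with $|\arg y|<\pi e$. Slide them along the circle to arguments slightly less than $0$.
Take the arguments of the other strands (all of them, if $e<0$) in $(0,2\pi)$, and slide them to
arguments slightly greater than $\pi$. Then project vertically to the real axis. The one-step
rotation of the ring becomes~\eqref{eq-lambda}.

The tube that has just run through $J$ has $\vt=\vt_0+3\delta$. Its argument is close to
$\pi e-3\delta(1-e)$ if $e>0$, and to $2\pi-3\delta(1-e)$ if $e<0$. So it is the last tube of
the ring, and the braid of the ring is $\lambda^q\gamma$. Place the strands of each core so that
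its braid is $\Delta_\mu^2\gamma_0$. Then the braid of the old strands is exactly $\beta$.

Over $t=\rho$, the new strands of the asymptotic rings lie on ovals about $w=1$. By
\eqref{eq-scale} these are nested in the order of addition. Slide the strands, without crossing
$(0,1)$, until $\arg(w-1)$ is slightly less than $0$, and project vertically. They now occupy
the positions of \S\ref{sec-lists}, and the one-step counterclockwise rotation of an oval is
$U(b'',k+1)\,D(k+1,a'')$.
\end{paso}

\begin{paso}[The half-twists of a ring]\label{paso-ring}
The critical values of a ring lie in the annulus $\ve_e/R\leq|t|\leq R\ve_e$. Over this annulus
every strand outside the ring tends to $w=0$, $1$ or $\infty$ as $\ve\to0$. For the rings of the
same kind about the same center, this follows from~\eqref{eq-scale}. If $e<0$, then
$\ve\ll\ve_e$ and all finite strands tend to $0$. If $e>0$, the core at $c$ tends to $0$, since
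$|y|=O(|x|)$ on it. In that case $\ve_e\ll\ve$, so the other points and the asymptotic rings
tend to $\infty$.

In the fiber over $t=R\ve_e$, let $W_0$ and $W_1$ be small disks about $0$ and $1$ containing
all the strands near these points. Given an identification of this fiber with the standard one,
we say that the ring is \emph{in position} if the following hold.
\begin{itemize}
\item $W_0$ is a round disk about the positions $a,\dots,b'$, and the rings in it are arranged
as in Step~\ref{paso-base}.
\item If $e>0$, then $W_1$ is a round disk about $b'+1,\dots,N$. If $e<0$, it is a round disk
about $k+1,\dots,b''$, arranged as in Step~\ref{paso-base}.
\item The real segment between $W_0$ and $W_1$ corresponds to the real segment.
\end{itemize}
Take the meridians of the critical values that run counterclockwise along $|t|=R\ve_e$ and then
radially inwards, ordered by increasing argument. Preceded by the loop that follows the real
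axis to the inner circle and goes around it, they form a geometric basis. We claim that, if the
ring is in position, their braids form the list $H$.

By~\eqref{eq-theta}, at a point of the ring with $w\in\Gamma$ the value of $\vt$ is within
$O(\kappa)$ of its range on a thimble of the curve $\xi=\ii\varphi$. So the point is outside
$J$, and lies on a thimble of one of the $g$ binomial curves. Their $p-q$ critical values have
distinct arguments, and the last $g$ of these are close to $2\pi-3\delta$. Hence $\Gamma$ meets
the ring only over the outward rays from the critical values, and then only in the two strands
that collide. The vanishing arc is the part of $\Gamma$ between these two strands.

Now let $t$ run along the outer circle. The ovals turn clockwise, and at each critical argument
one strand crosses each half of $\Gamma$. The strands outside the ring stay in tiny disks about
$0,1,\infty$, which the vanishing arcs avoid. Near $w=0$ we have $\arg x\approx\arg t$, so a tube
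runs through $J$ there only after the last critical argument.

Let $e>0$. The first strands to reach $\Gamma$ are the strand $a$, on the upper half, and the
strand $a'$, on the lower half. So the first vanishing arc leaves $a$, passes above all the
strands up to $N$, and returns below them to $a'$. Its half-twist is the braid $h$
of~\eqref{eq-tan}. From one critical argument to the next the ring moves by $\lambda^{-1}$. This
proves the claim for $e>0$.

Let $e<0$. The first strands to reach $\Gamma=(0,1)$ are $a$, from above, and $a''$, from below.
This gives the braid $h$ of~\eqref{eq-asy}. From one critical argument to the next the two ovals
move by $\Lambda$, except when a tube near $w=1$ runs through $J$. On that tube
\[
\arg t\approx\arg y\approx-3\delta+e(\vt-\vt_0).
\]
So this happens just before the last $g$ critical arguments, with $\vt$ decreasing, in the tube
that is about to cross $\Gamma$. Near $0$ and $1$ the function $\Xi$ behaves like $\log w$ and
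$|e|\log(1-w)$. Thus on both ovals $-\ii\xi$ is a holomorphic coordinate in a tube, whose real
part increases counterclockwise. The inserted braid is therefore $(\gamma'')^{-1}$, and the
claim follows for $e<0$.
\end{paso}

\begin{paso}[From one ring to the next]\label{paso-next}
Let $t$ cross the annulus inwards along the positive real axis. Since $0$ is not a critical
argument, no strand of the ring meets $\Gamma$.

If $e<0$, all the strands of the ring go towards $\infty$ without crossing $(0,1)$. There remain
the disks about $b+1,\dots,k$ and about $k+1,\dots,a''-1$, joined by the real segment.

If $e>0$, the left strands are outside the loop $\Gamma\cup\{0\}$ and go towards $\infty$. The
right strands are inside it and go towards $1$. The interior of the loop, minus a tiny
neighborhood of $0$, is a disk that no strand enters or leaves. At the start it is isotopic to
the round disk about $a',\dots,N$, and at the end to a small disk about $1$. The real segment
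joins it to the disk about $b+1,\dots,a'-1$.

Continue along the real axis to the next annulus. By~\eqref{eq-scale}, the groups of strands
near $0$, $1$ and $\infty$ stay apart. On a ring not yet reached, $\arg x\approx0$ near $w=0$ and
$\arg y\approx0$ near $w=1$. So $\vt$ is nearly constant and outside $J$, and the arrangement of
Step~\ref{paso-base} is kept. Hence the next ring of the same kind, if any, is in position.
\end{paso}

\begin{paso}[Assembling the list]
Start at $t=\rho$ and move inwards along the real axis. The outermost asymptotic ring has the
largest scale $\ve_e$ and is in position. By Steps~\ref{paso-ring} and~\ref{paso-next}, the
asymptotic rings contribute their lists $H$ at the end of the factorization, in the order of
addition.

There remains a disk $|t|\leq C\ve$, with $C>\max|c_i|$. Over it the strands of the asymptotic
rings are far away, those of $\beta_i$ are close to $y=c_i$, and $V$, if present, is the strand
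$y=t/\ve$. The remaining critical values are within $o(\ve)$ of the points $\ve c_i$. Surround
these points by small disjoint circles of radius proportional to $\ve$. Join $C\ve$ to the
rightmost point of each circle through the upper half-plane. The resulting loops, for
$i=1,\dots,l$, form a geometric basis.

Along the $i$-th path, $V$ passes above $\beta_1,\dots,\beta_{i-1}$ and stops next to $\beta_i$.
This is the braid $U_i$. The strands of $\beta_i$ by themselves form a multisection over
$|t|\leq\rho$, with all its critical values inside the $i$-th circle. For them the path may
therefore be replaced by the real axis, and their braid along the circle is $\beta_i$. Meanwhile
$V$ turns once around them. So the braid of this circle is~\eqref{eq-prod}, and the outermost
ring of $\beta_i$ is in position.

By Steps~\ref{paso-ring} and~\ref{paso-next}, the rings of $\beta_i$ contribute their lists $H$.
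The only other possible multiple point inside the circle is $(0,c_i)$. Its braid comes first and
is determined by the product, so it is $\chi_i$. The $i$-th circle thus contributes $U_i*F_i$,
and the whole factorization is $F(\beta,\nu)$.\qed
\end{paso}

\subsection{From any projection to a generic one.}
\mbox{}

\begin{proof}[Proof of Theorem~\ref{thm-gen}(2)]
The function $t=x+\ve y$ is the projection from $P_\ve=[-\ve:1:0]\in L_\infty$. Since $L_\infty$
is not special, for small $\ve$ the point $P_\ve$ lies neither on $\cC$, nor on an inflectional
tangent, nor on the tangent cone of a singular point. By \S\ref{sec-settings}, the split
factorization for $t$, followed by the braid around $L_\infty$, is a generic braid monodromy.
That last braid is $\chi_\infty$ by Remark~\ref{obs-infty}.

Outside small disks about the $t_j$, the derivative $dy/dx$ is bounded on $\cC$. Hence all
multiple points belong to the local multisections of Proposition~\ref{prop-local}. Use
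$-x=\ve y-t$ as a coordinate on the fibers. When $t$ is bounded and outside those disks, there
are $k$ old strands close to $-t$, and $m_j$ new strands close to $-t_j$ for each $j$. In
particular $d=k+\sum m_j$.

As $t$ follows the $j$-th path of the geometric basis, the group of old strands follows the
negative of that path, and the other groups stay in place. We can therefore identify the base
fiber with the standard one as follows. The old strands come first, placed as in the given braid
monodromy. The groups $1,\dots,r$ follow from left to right. The $j$-th path passes below the
groups $1,\dots,j-1$.

The factors coming from $t_j$ are supported in a disk $\Omega_j$, a regular neighborhood of the
old group, the $j$-th path and the $j$-th group. Transport along the path identifies $\Omega_j$
with the base fiber of the local multisection. The braid $\Theta_j$ identifies it with a round
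disk about the first $k+m_j$ positions. Both identifications respect the two subdisks formed by
the groups. So they differ by an element of $\bb_k\times\bb_{m_j}$ and a power of the central
braid $\Delta^2_{k+m_j}$. Hence $\Theta_j$ induces an identification of the kind allowed in
Proposition~\ref{prop-local}. Forgetting the new strands shows that the braid of the old ones in
this identification is $\tau_j$.

By that proposition, the factors from $t_j$ are $(\Theta_j\eta_j)*F(\beta_j,\nu_j)$, up to
Hurwitz moves and conjugation by a braid on the $j$-th group. This braid commutes with
everything supported in $\Omega_i$ for $i\neq j$. So one simultaneous conjugation removes all
these braids.
\end{proof}

\section{Kummer covers of arbitrary curves}\label{sec-kummer}

Let $\cC$ be any reduced curve, and let $\cC_n$ be its reduced preimage under
$\pi_n([X:Y:Z])=[X^n:Y^n:Z^n]$. Take an extended braid monodromy
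$(\tau_1,\dots,\tau_r,\tau_0)$ of $\cC$ with respect to $P_y$, where $\tau_0$ belongs to the
line $x=0$. Let $k+1$ be the number of strands, including that of $L_Y$. The braid around $Z=0$
is $\tau_\infty=\Delta_{k+1}^2(\tau_0\tau_r\cdots\tau_1)^{-1}$. Each of these braids comes with
its number $\nu$.

All these braids lie in the group $\bb_{k,1}$ of braids with $k$ strands in $\bc^*$. Taking all
$n$-th roots of the strands defines a morphism $\pi_n^*:\bb_{k,1}\to\bb_{nk,1}$, which is written
in Artin generators in~\cite[\S3]{ACO}.

\begin{thm}\label{thm-kummer}
For any reduced curve $\cC$ and any $n\geq1$, form the list
\begin{equation}\label{eq-lift}
\bigl(T_0,\dots,T_{n-1},\ \pi_n^*(\tau_0^n),\ \pi_n^*(\tau_\infty^n)\bigr),\qquad
T_j=\bigl(\pi_n^*(\tau_0^{-j}*\tau_i)\bigr)_{1\leq i\leq r}.
\end{equation}
Mark the strand of $L_Y$, and give each entry the number $\nu$ of the braid $\tau_i$, $\tau_0$
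or $\tau_\infty$ from which it comes. Apply the rule of Theorem~\ref{thm-gen}, with any
admissible expressions, and forget the marked strand if $L_Y\not\subset\cC$. The result is a
generic braid monodromy of $\cC_n$.
\end{thm}

\begin{proof}
The cover sends the line $x=t$ to the line $x=t^n$ by $y\mapsto y^n$. So the braid of
$\cC_n\cup L_Y$ along a loop is $\pi_n^*$ of the braid of $\cC\cup L_Y$ along the image loop.
This is the argument of~\cite[Proposition~2.5]{ACO}. It involves only non-special lines, so it
does not need $P_y\notin\cC$. The geometric basis of~\cite[Lemma~2.7]{ACO} gives all entries
of~\eqref{eq-lift} but the last, and their product is $\pi_n^*(\tau_0\tau_r\cdots\tau_1)^n$.

We have $\pi_n^*(\Delta_{k+1}^{2n})=\Delta_{nk+1}^2$, since both sides are one full turn. So the
last entry is the braid appended in Remark~\ref{obs-infty}. A line through $P_y$ lies in $\cC_n$
exactly when its image lies in $\cC$. Hence~\eqref{eq-lift} is a marked braid monodromy of
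$\cC_n\cup L_Y$, and Theorem~\ref{thm-gen} applies.
\end{proof}

\begin{obs}
The same proof works for the strict transform under any monomial map
$(x,y)\mapsto(x^a,x^by^c)$ with $ac\neq0$, such as the standard Cremona transformation. Take a
loop with winding number $j$ about $x=0$, and let $\tau$ be the braid along its image. The braid
of the transform along this loop is the pull-back of $\Delta_{k+1}^{-2bj}\tau$ under
$y\mapsto y^c$.
\end{obs}

\section{Examples and applications.}\label{sec-ex}

\subsection{Tangencies with an axis}
\mbox{}

Suppose that $\cC$ has contact $q<p$ with $L_Y$ at a smooth point other than a vertex. Then
$\cC_p$ has points of type $y^p=x^q$. The Newton form of such a point is one ring $(p,q,1)$ with
empty core, so $\lambda=\sigma_{p-1}\cdots\sigma_1$ and $\beta=\lambda^q$. The rule replaces
$\lambda^q$ by
\[
\bigl(\omega^p,\ h,\ \lambda^{-1}*h,\ \dots,\ \lambda^{-(p-q-1)}*h\bigr),\qquad
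\omega=\sigma_{p-q+1}\cdots\sigma_{p-1},\quad h=\sigma_{p-q}^{\,\omega\lambda}.
\]
To check the first entry, let $\lambda_1=D(p-q,p)\,U(p,1)$ be the rotation of the left strands
around the right ones. It commutes with $\omega$, and $\lambda_1^{p-q}\omega^q=\Delta_p^2$.
Since $h^{-1}\lambda^{-1}=\lambda_1^{-1}\omega$, we get
$\chi_1=(h^{-1}\lambda^{-1})^{p-q}\lambda^p=\omega^p$.

For $(p,q)=(3,2)$ the list is $(\sigma_2^3,\sigma_2^2*\sigma_1)$. For the ring $(2,1,1)$ around
a core with one strand, we have $\beta=\sigma_1\sigma_2\sigma_1$ and the list is
$(\sigma_2^2,\sigma_2^{\sigma_1})$. Each differs by one Hurwitz move from the list
in~\cite[Propositions~4.4 and~4.5]{ACO}. For the ring $(2,1,1)$ with empty core and $\nu=1$,
that is, a parabola with its vertical tangent, the list is $(\sigma_2^4,\sigma_2^2*\sigma_1)$.

\subsection{A conic through the three vertices}
\mbox{}

Let $\cC=\{XY+YZ+ZX=0\}$, that is, $y=-x/(x+1)$. Its extended braid monodromy is
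$\tau_1=\sigma_1^{-2}$ and $\tau_0=\tau_\infty=\sigma_1^2$. In~\eqref{eq-lift}, each of the
first $n$ entries is a ring $(n,-1,1)$ around the marked strand. The last two entries are cores
$\Delta_{n+1}^2$.

Put $\lambda=\sigma_{n-1}\cdots\sigma_1$, and let $\tilde\Delta^2$ be the full twist on the
strands $n+1,\dots,2n$. After forgetting the marked strand, Theorem~\ref{thm-kummer} shows that
the curve $X^nY^n+Y^nZ^n+Z^nX^n=0$ has, for every $n$, the generic braid monodromy
\[
\bigl(G_1,\dots,G_n,\ \Delta_n^2,\ \Delta_n^2,\ \tilde\Delta^2\bigr),\qquad
G_j=\bigl((D(n+j,n+1)\,\lambda^{-i})*\sigma_n\bigr)_{1\leq i\leq n+1}.
\]
To find the last entry, note that $G_1$ has product
$\lambda^{-n-1}(\sigma_n\lambda)^{n+1}=\lambda^{-1}\Delta_n^{-2}\Delta_{n+1}^2$. Hence
$(G_1,\dots,G_n)$ has product $\Delta_{2n}^2\Delta_n^{-4}\tilde\Delta^{-2}$. The list shows three
ordinary $n$-fold points and $n(n+1)$ tangencies, in agreement with the class formula.

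\subsection{The marked strand cannot be dropped}
\mbox{}

The quintics $y=x+x^{-3}+(x-1)^{-1}$ and $y=x+x^{-2}+(x-1)^{-2}$ both have two special lines and
a single strand. So their braid monodromies with respect to $P_y$ are equal and trivial. Their
branches at $P_y$ have multiplicities $3,1$ and $2,2$ respectively, so their generic braid
monodromies differ. Thus, when the projection point is on the curve, no rule can work without
extra information such as that of Definition~\ref{dfn-marked}.

\begin{thebibliography}{99}

\bibitem{Ar}
E.~Artal Bartolo, \emph{Topology of complex plane curves: braid monodromy, local and global
problems}, arXiv:2604.26596 (2026).

\bibitem{ACO}
E.~Artal Bartolo, J.I.~Cogolludo-Agust\'{\i}n and J.~Ortigas-Galindo, \emph{Kummer covers and
braid monodromy}, J. Inst. Math. Jussieu \textbf{13} (2014), 633--670. Statement numbers refer
to arXiv:1205.5427.

\bibitem{BDM}
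D.~Bessis, F.~Digne and J.~Michel, \emph{Springer theory in braid groups and the Birman--Ko--Lee
monoid}, Pacific J. Math. \textbf{205} (2002), 287--309.

\bibitem{BDR}
P.~Boalch, J.~Dou\c{c}ot and G.~Rembado, \emph{Twisted local wild mapping class groups:
configuration spaces, fission trees and complex braids}, arXiv:2209.12695 (2022).

\bibitem{Ca}
J.~Carmona, \emph{Monodrom\'{\i}a de trenzas de curvas algebraicas planas}, Ph.D. thesis,
Universidad de Zaragoza, 2003.

\bibitem{EN}
D.~Eisenbud and W.~Neumann, \emph{Three-dimensional link theory and invariants of plane curve
singularities}, Ann. of Math. Stud. 110, Princeton University Press, 1985.

\bibitem{EL}
A.~Esterov and L.~Lang, \emph{Braid monodromy of univariate fewnomials}, Geom. Topol.
\textbf{25} (2021); arXiv:2001.01634.

\bibitem{FM}
B.~Farb and D.~Margalit, \emph{A primer on mapping class groups}, Princeton University Press,
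2012.

\bibitem{Ga}
F.A.~Garside, \emph{The braid group and other groups}, Quart. J. Math. Oxford \textbf{20}
(1969), 235--254.

\bibitem{GW}
J.~Gonz\'alez-Meneses and B.~Wiest, \emph{On the structure of the centralizer of a braid}, Ann.
Sci. \'Ecole Norm. Sup. \textbf{37} (2004), 729--757.

\bibitem{KT}
Vik.S.~Kulikov and M.~Teicher, \emph{Braid monodromy factorizations and diffeomorphism types},
Izv. Math. \textbf{64} (2000), 311--341.

\bibitem{Li}
A.~Libgober, \emph{On topological complexity of solving polynomial equations of special type},
Transactions of the Seventh Army Conference on Applied Mathematics and Computing, 1990.

\bibitem{MR}
M.\'A.~Marco-Buzun\'ariz and M.~Rodr\'{\i}guez, \emph{SIROCCO: a library for certified polynomial
root continuation}, Mathematical Software -- ICMS 2016, Springer, 2016.

\bibitem{Mo}
B.~Moishezon, \emph{Stable branch curves and braid monodromies}, Lecture Notes in Math. 862,
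Springer, 1981, 107--192.

\bibitem{MT}
B.~Moishezon and M.~Teicher, \emph{Braid group techniques in complex geometry IV}, Contemp. Math.
162, Amer. Math. Soc., 1994.

\end{thebibliography}

\end{document}
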